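# Absence of sharp bands in random binary alloys: an augmented space proof in reciprocal space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Augmented space recursion in reciprocal space rests on the expectation that disorder makes every band fuzzy. We prove a precise form of this for tight-binding LMTO alloys in dimension $d\ge2$, at any concentration and disorder strength, with short-range order allowed. Under two non-degeneracy conditions, and for any number of orbitals, there is no continuous sharp band, and a sharp Fermi surface can occur at only finitely many energies. Such exceptional energies do exist. With one orbital per site, the augmented space Hamiltonian has no eigenvalue at all for almost every $k$. The terminated recursion then gives the integrated spectral density uniformly in energy, and tetrahedron interpolation converges uniformly over all bounded functions of energy, without any broadening.

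## I. Introduction

The augmented space formalism [1] turns a configuration average into a matrix element of a translation invariant operator. Saha and Mookerjee [2] used this symmetry to run the recursion method at fixed $k$, entirely in configuration space, and then integrated over the Brillouin zone. Their treatment takes for granted that the bands of a random alloy always have finite lifetimes, so that the spectral functions contain no delta peaks.

A recursion calculation cannot confirm this, because the terminator supplies a continuous spectrum whether or not the exact answer has one. Continuity of the integrated density of states [3] does not help either, since it also holds for a crystal.

The decay of plane waves has been established at weak disorder, on and somewhat beyond the kinetic time scale [4,5]. The recent work on extended states [6] also concerns weak disorder. Closest to our question are Duerinckx and Shirley [7], who studied the continuum form of the fixed-$k$ operator. They conjectured that weak disorder dissolves its eigenvalue. They proved decay on the kinetic scale for Gaussian potentials, and the absence of a $C^2$ eigenvalue branch starting at zero coupling. None of these results reaches a concentrated, strongly scattering binary alloy.

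Can sharp bands be excluded with no small parameter, and no continuous random variable to average over? We shall show that they can. A delta peak comes from a Bloch wave, and a Bloch wave cannot radiate when one atom is replaced. A whole surface of Bloch waves would give it channels to radiate into, so all the scattering amplitudes between them must vanish. An algebraic argument confines this last possibility to finitely many energies.

A second contribution concerns the two approximations in the scheme of [2], termination and zone integration. We bound both errors on the real energy axis by quantities which the recursion itself supplies.

## II. Augmented space at fixed k

We label the sites of a Bravais lattice by $\mathbb Z^d$, $d\ge2$, with $r$ orbitals per site. A configuration $\omega=\{n_x\}$ has $n_x=1$ on $A$ atoms and $n_x=0$ on $B$ atoms. Translations act by $(\tau_x\omega)_y=n_{x+y}$.

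The average $\ll\cdot\gg$ is taken in a translation invariant, mixing Gibbs state of a finite-range interaction. This covers independent occupations at any concentration in $(0,1)$, and every homogeneous pure phase at positive temperature. The probability of $n_x=1$, given all other sites, lies in $[p_0,1-p_0]$ for some $p_0>0$.

The first-order TB-LMTO Hamiltonian is

$$H=C+\Delta^{1/2}S\,\Delta^{1/2},\qquad (Su)(x)=\sum_aS_a\,u(x+a),\qquad S_{-a}=S_a^* .$$

The Hermitian matrices $C_x$ and $\Delta_x>0$ depend on the species at $x$, and $S_a=0$ for $|a|>R_1$. Distances are measured in the maximum norm. We write

$$H-E=\Delta^{1/2}K_E\Delta^{1/2},\qquad K_E=S-P(E),$$

$$P_x(E)=\Delta_x^{-1/2}(E-C_x)\Delta_x^{-1/2}=P^B(E)+n_xD(E).$$

We make two assumptions throughout.

* **(H1)** The vectors $a$ with $S_a\ne0$ span $\mathbb R^d$, and $S_e$ is invertible at each vertex $e$ of their convex hull.
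* **(H2)** The polynomial $\det D(E)$ is not identically zero.

For the usual diagonal potential parameters, (H2) says that the pair $(C_L,\Delta_L)$ differs between the species for each orbital $L$. Conditions of this kind are needed: an orbital without hopping, or a decoupled orbital without disorder, gives sharp bands.

Let $\Phi$ be the space of square integrable $\mathbb C^r$-valued functions of $\omega$. The transformation $\psi\mapsto\sum_xe^{-ik\cdot x}\psi(x,\tau_{-x}\omega)$ decomposes $K_E$ and $H$ into operators on $\Phi$:

$$K_{kE}f=\sum_ae^{ik\cdot a}S_a\,f\circ\tau_a-P_0(E)f,\qquad H_k-E=\Delta_0^{1/2}K_{kE}\Delta_0^{1/2}.$$

The averaged spectral density $\mu_k(dE)$ is the $r\times r$ spectral measure of $H_k$ in the constant functions, which are the reference states of [2]. Its diagonal entries $\mu_{kL}$ are probability measures. We normalize $\int dk=1$.

A nonzero $f\in\Phi$ with $K_{kE}f=0$ will be called an *amplitude* at $(k,E)$. It defines a *Bloch wave* $u(x)=e^{ik\cdot x}f(\tau_x\omega)$, which solves $K_Eu=0$. Let $\mathcal S$ be the set of $(k,E)$ possessing an amplitude, and let $\mathcal S_E$ be its section at energy $E$. Every delta peak of $\mu_k$ lies in $\mathcal S$.

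We shall need one standard fact, whose proof is that of Delyon and Souillard [3]. By (H1) the equation at $y$ can be solved for $u(y+e)$. A solution in a cube of side $\ell$ is therefore fixed by $O(\ell^{d-1})$ numbers. The projection on the square summable solutions then has trace $O(\ell^{d-1})$ in the cube, and its average diagonal vanishes. Together with the decomposition above, this gives, for every $E$,

$$\ker_{\ell^2}K_E=0\ \text{ almost surely},\qquad \mathcal S_E\ \text{ has zero volume}.\tag{1}$$

## III. Spectral density and sharp bands

Let $\mathfrak m_s$ denote $s$-dimensional Hausdorff measure. In a crystal, a Fermi surface has $\mathfrak m_{d-1}>0$ and a band has $\mathfrak m_d>0$.

**Theorem 1.**

*(a) There is a finite set $\mathcal E$, depending only on $S$ and the potential parameters, such that*

$$\mathfrak m_{d-1}(\mathcal S_E)=0\qquad\text{for every }E\notin\mathcal E .$$

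*It contains no energy at which $D(E)$ is definite. Moreover, $\mathcal S$ contains the graph of no continuous function $E(k)$ on an open ball.*

*(b) If $r=1$, then $\mathfrak m_d(\mathcal S)=0$. In particular $H_k$ has no eigenvalue, and $\mu_k$ no delta peak, for almost every $k$.*

*(c) If $r=1$, $D(E)\ne0$, and $\mathcal S_E$ contains even one point, then the local density of states $\pi^{-1}\mathrm{Im}\,(H-E-i\eta)^{-1}(0,0)$ tends to zero in probability as $\eta\downarrow0$.*

Part (c) excludes peaks at every $k$ when the energy is metallic, in the sense that the typical local density of states does not vanish.

Below, a superscript $A$ or $B$ on a random quantity means that $n_0$ has been set to 1 or 0. These substitutions are bounded on $\Phi$ and preserve null sets. We put $g_\eta=(K_E-i\eta)^{-1}$.

### A. A Bloch wave does not radiate

The virial theorem for the cardinality operator, proved in Appendix A, states that every amplitude satisfies

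$$\ll p(1-p)\,\mathrm{Im}\big[(Df^A)^*f^B\big]\gg\;=0,\tag{2}$$

where $p$ is the conditional probability of $n_0=1$.

**Lemma 1.** *For every amplitude $f$ there are $w_\eta\in\Phi$, not depending on $n_0$, such that as $\eta\downarrow0$*

$$w_\eta\to Df^A,\qquad \theta_\eta:=\;\ll\mathrm{Im}\big[w_\eta^*\,g^B_\eta(0,0)\,w_\eta\big]\gg\;\to0 .$$

*Proof.* Suppose first that $f$ is the projection on $\ker K_{kE}$ of a function $h$ of finitely many sites. By the spectral theorem,

$$f_\eta:=-i\eta(K_{kE}-i\eta)^{-1}h\to f .$$

Since $g_\eta$ has an exponentially decaying kernel, $f_\eta=-i\eta\,(g_\eta b)(0)$ with $b(x)=e^{ik\cdot x}h(\tau_x\omega)$. Put $w_\eta=Df^A_\eta$. The resolvent identity gives

$$f^A_\eta-f^B_\eta=g^B_\eta(0,0)\,w_\eta-i\eta\big(g^B_\eta(b^A-b^B)\big)(0).$$

The vector $b^A-b^B$ is bounded and has a fixed finite support. By (1), $\eta g^B_\eta\to0$ strongly, almost surely. The last term therefore tends to zero in $\Phi$, by dominated convergence.

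Multiply by $p(1-p)w_\eta^*$, take the imaginary part and average. As $w_\eta^*f^A_\eta$ is real, the left side tends to zero by (2). The integrand in $\theta_\eta$ is nonnegative and $p(1-p)\ge p_0^2$, so $\theta_\eta\to0$.

Such $f$ are dense in $\ker K_{kE}$. A diagonal choice of $h$ and $\eta$ gives the general case. ∎

### B. Counting the channels

**Lemma 2.** *Let $f$ be an amplitude at energy $E$. Let $\mathcal B\subset\Phi$ be a closed ball containing no $f'$ for which $(Df^A)^*f'^B=0$ almost surely. Suppose that $(k_i,E_i)$, $1\le i\le m$, have amplitudes $f_i\in\mathcal B$, that $|E_i-E|\le\eta$, and that the $k_i$ are $\eta$-separated. Then $m=o(\eta^{1-d})$, uniformly over such families.*

*Proof.* Let $u_i$ be the corresponding Bloch waves, and form the wave packet

$$\varphi(x)=(1-\eta|x|)_+\sum_iu_i(x).$$

The large sieve inequality [8] states that, for $\eta$-separated $k_i$ and vectors $c_i$ in a Hilbert space,

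$$\sum_{|x|\le2/\eta}\Big\|\sum_ie^{ik_i\cdot x}c_i\Big\|^2\le c_d\,\eta^{-d}\sum_i\|c_i\|^2 .$$

We have $K_Eu_i=(E_i-E)\Delta^{-1}u_i$, and the cutoff changes by $O(\eta)$ in one hop. Applying the inequality to $c_i=f_i$ and to $c_i=(E_i-E)f_i$ gives

$$\ll\|(K_E-i\eta)\varphi\|^2\gg\;\le c\,m\,\eta^{2-d}.$$

Now $\varphi(0)=m\bar f$, where the mean $\bar f$ of the $f_i$ lies in $\mathcal B$. On the event $n_0=0$, the identity $g_\eta-g_\eta^*=2i\eta\,g_\eta g_\eta^*$ yields

$$|w_\eta^*\varphi(0)|^2\le\eta^{-1}\,\mathrm{Im}\big[w_\eta^*g^B_\eta(0,0)w_\eta\big]\;\|(K_E-i\eta)\varphi\|^2 .$$

Take square roots, average, and use the Schwarz inequality:

$$m\,p_0^2\ll|w_\eta^*\bar f^B|\gg^2\;\le c\,\theta_\eta\,\eta^{1-d}.$$

The functional $f'\mapsto\;\ll|(Df^A)^*f'^B|\gg$ is convex and continuous. It attains its minimum on the weakly compact ball $\mathcal B$, and this minimum is positive. Hence the average on the left stays bounded away from zero, while $\theta_\eta\to0$. ∎

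### C. Redrawing atoms along a line

It remains to show that the scattering amplitudes $(Df^A)^*f'^B$ cannot all vanish.

Choose an edge of the hull in (H1), with endpoints $e$ and $e-qt$, where $t$ is a primitive lattice vector and $q\ge1$. Choose a basis $h_1,\dots,h_{d-1}$ of the linear forms vanishing on $t$, such that $h_1$ is maximal on the hull exactly along this edge. Then $h_1(e)>0$.

Order the sites lexicographically by $(h_1(x),\dots,h_{d-1}(x),t\cdot x)$, and write $\prec$ for this order. The immediate successor of $x$ is $x+t$. The equation $K_Eu=0$ at $x-e$ reads

$$\sum_{i=0}^qS_{e-it}\,u(x-it)=P_{x-e}\,u(x-e)-\sum_{h_1(a)<h_1(e)}S_a\,u(x-e+a).\tag{3}$$

It determines $u(x)$ from $n_{x-e}$ and earlier values of $u$. Define

$$\sigma(\zeta)=\sum_{i=0}^qS_{e-it}\,\zeta^i,\qquad \sigma(\zeta)^{-1}=\sum_{j\ge0}\kappa_j\zeta^j,\qquad y_j=-e-jt .$$

Let $U(x)$ be a matrix whose columns are finitely many Bloch waves of energy $E$. Fix a finite set $J$ of nonnegative integers. Redraw the occupations at the sites $x+y_j$, $j\in J$, from their conditional law, and call the new values $n'$. Keep $U$ unchanged before the segment

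$$I_x=\{x-jt:\ 0\le j\le\max J\},$$

and recompute it on $I_x$ from (3). The values of $u$ on the right of (3) have smaller $h_1$ and do not change. The result is therefore

$$\tilde U(x)=U(x)+\sum_{j\in J}(n'-n)_{x+y_j}\,\kappa_jD\,U(x+y_j).\tag{4}$$

**Lemma 3.** *Let $Z(x)=\sum_{b\preceq0}M_bU(x+b)$ be a finite sum with constant $r\times r$ matrices $M_b$. Let $\tilde Z(x)$ be the same sum after redrawing. Then*

$$\ll\mathrm{rank}\,\tilde Z(0)\gg\;\le\;\ll\mathrm{rank}\,Z(0)\gg .$$

The difficulty is that $U$ depends on the whole configuration, including the redrawn sites. The proof is in Appendix B.

For the scalar nearest-neighbour model, Ganguly and Nachmias [9] use this ordering, formula (4), a count of dimension drops and the Littlewood–Offord bound to prove that eigenfunctions have almost full support. Earlier probabilistic unique continuation results are in [10]. Lemma 3 carries the mechanism of [9] from linear conditions to rank conditions, which is what several orbitals require.

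### D. Several orbitals

We prove Theorem 1(a). Let $\mathcal X$ be the real algebraic set of pairs $(E,\Pi)$, where $\Pi\ne0$ is an orthogonal projection on $\mathbb C^r$ satisfying

$$\Pi D(E)\Pi=0,\qquad \Pi\big(S_a-\delta_{a0}P^B(E)\big)\Pi=0\quad\text{for all }a.\tag{5}$$

Such a set is a finite union of smooth semialgebraic manifolds, and on each of them the function $E$ has finitely many critical values [11]. Let $\mathcal E$ consist of these values and the real zeros of $\det D$. It contains no energy at which $D(E)$ is definite.

Suppose that $E\notin\mathcal E$ and $\mathfrak m_{d-1}(\mathcal S_E)>0$. We reach a contradiction in four steps.

**Step 1: a large family without mutual scattering.** For an amplitude $f$ at energy $E$, the set of $f'$ with $(Df^A)^*f'^B\not\equiv0$ is open, hence a countable union of closed balls. By Lemma 2, the wave vectors having an amplitude at $E$ in this set form an $\mathfrak m_{d-1}$-null set.

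Let $f$ run over a countable dense set of the amplitudes at energy $E$, and remove all these null sets. Uncountably many $k\in\mathcal S_E$ remain. Any two of their amplitudes, equal or not, satisfy

$$(Df^A)^*f'^B=0\quad\text{almost surely}.\tag{6}$$

The edge directions span $\mathbb R^d$. We may therefore choose the edge so that $e^{ik\cdot t}$ takes uncountably many values on the remaining $k$.

Take the closure of the corresponding set of pairs $(k,f)$ with $\|f\|=1$. It still consists of amplitudes satisfying (6). A continuous map on a Polish space with uncountable image is injective on some Cantor set [12]. Thus the closure carries a probability measure $\nu$ under which $e^{ik\cdot t}$ has no atoms.

Define

$$\Gamma_y(\omega)=\int e^{-ik\cdot y}f(\omega)f(\tau_y\omega)^*\,d\nu,\qquad W(\omega)=\mathrm{range}\,\Gamma_0(\omega).$$

The subspace $W(\omega)\subset\mathbb C^r$ is the essential span of the waves at the origin. By (6), $DW^A\perp W^B$ almost surely.

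**Step 2: distant sites.** Approximate $(k,f)\mapsto f$ in $L^2(\nu;\Phi)$ by simple functions. Wiener's theorem on measures without atoms then shows that $\ll\|\Gamma_{y_j}\|\gg\to0$ along a set $\mathcal J$ of integers of density one.

Consider the joint Gram matrix of $(u(0),u(y_j))$. Suppose that its off-diagonal block $\Gamma_{y_j}$ has norm below the least nonzero eigenvalue of each diagonal block. Then its range is the whole of $W(\omega)\oplus W(\tau_{y_j}\omega)$. The diagonal blocks have a fixed law, so this event $G_j$ has probability tending to one along $\mathcal J$.

Apply Lemma 3 with $Z=U$ and $J=\{j\}$. Draw the columns independently from $\nu$ and let their number tend to infinity. The ranks converge almost surely to the dimensions of the essential spans.

By (4), on $G_j$ the limiting rank of $\tilde U(0)$ is $\dim W(\omega)$ if the redrawn atom is unchanged. If it is changed, which has conditional probability at least $p_0$, the rank is

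$$\dim\big[W(\omega)+\kappa_jD\,W(\tau_{y_j}\omega)\big].$$

Off $G_j$ the rank can fall by at most $r$. Since its average cannot rise,

$$\Pr\big[\kappa_jD\,W(\tau_{y_j}\omega)\not\subset W(\omega)\big]\le(1+r/p_0)\Pr[G_j^c]\to0\qquad(j\in\mathcal J).\tag{7}$$

**Step 3: $W$ is not random.** Let $\Pi(\omega)$ project on $W(\omega)$, and put

$$\bar\Pi=\;\ll\Pi\gg,\qquad W_-=\ker(1-\bar\Pi),\qquad W_+=\mathrm{range}\,\bar\Pi\ne0 .$$

Almost surely $W_-\subset W(\omega)\subset W_+$. Let $\Pi_\pm$ project on $W_\pm$, and set $T_j=(1-\Pi_-)\kappa_jD\,\Pi_+$. Whenever $\kappa_jDW(\tau_{y_j}\omega)\subset W(\omega)$, we have

$$(1-\Pi(\omega))\,T_j\,\Pi(\tau_{y_j}\omega)=0 .$$

Suppose that $T_j\neq0$ for infinitely many $j\in\mathcal J$, and let $T\ne0$ be a limit point of $T_j/\|T_j\|$. Average the squared Hilbert–Schmidt norm of the last expression, divided by $\|T_j\|^2$. Mixing and (7) give

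$$\mathrm{tr}\big[(1-\bar\Pi)\,T\,\bar\Pi\,T^*\big]=0 .$$

This forces $(1-\Pi_-)T\,\Pi_+=0$, that is, $T=0$, a contradiction. Hence $T_j=0$ for all large $j\in\mathcal J$, and so on arbitrarily long runs of consecutive integers.

By (H1), $\det\sigma$ has degree exactly $qr$ and a nonzero constant term. The adjugate of $\sigma$ has smaller degree. The $T_j$ therefore obey, for all $j\ge qr$, a scalar recurrence of order $qr$ whose first and last coefficients are nonzero. Running it backwards from a run of zeros gives $T_0=0$.

Thus $\kappa_0DW_+\subset W_-$. The matrix $\kappa_0D=S_e^{-1}D$ is invertible, so $W_-=W_+$. We conclude that $W\neq0$ and $\Pi$ are not random, and

$$\kappa_0DW=W,\qquad \Pi D\Pi=0 .$$

**Step 4: the contradiction.** Almost all the waves of the family take their values in $W$. Multiplying $K_Eu=0$ by $\Pi$ removes the disorder:

$$\sum_aM_a\,u(x+a)=0,\qquad M_a=\Pi\big(S_a-\delta_{a0}P^B\big)\Pi .$$

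Suppose that some $M_a$ is nonzero, and let $b$ be the last such index in the order $\prec$. Apply Lemma 3 with $J=\{0\}$ to

$$Z(x)=\sum_aM_a\,u(x+a-b)=0 .$$

It gives $(n'-n)_{-e}\,M_b\kappa_0D\,u(-e)=0$ almost surely. Hence $M_bW=M_b\kappa_0DW=0$, so $M_b=0$ after all. This proves $(E,\Pi)\in\mathcal X$.

Since $E$ is not a critical value, a smooth curve $(E',\Pi(E'))$ in $\mathcal X$ passes through this point. Take an amplitude $f=\Pi f$ of the family. By (5),

$$\langle\Pi(E')f,\ K_{kE'}\,\Pi(E')f\rangle=0$$

along the curve. Differentiate at $E'=E$ and use $K_{kE}f=0$. The result is $\langle f,\Delta_0^{-1}f\rangle=0$, which is impossible. Therefore $\mathfrak m_{d-1}(\mathcal S_E)=0$.

Finally, let $E(k)$ be a continuous sharp band on a ball. By (1) it is not constant. Choose an intermediate value $E_1\notin\mathcal E$, and two small parallel discs facing each other, on which $E(k)$ lies below and above $E_1$. Every perpendicular segment between the discs meets $\mathcal S_{E_1}$. This gives $\mathfrak m_{d-1}(\mathcal S_{E_1})>0$, a contradiction. ∎

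### E. One orbital

Let $r=1$ and $D(E)\ne0$. We first show that *every amplitude is nonzero almost surely*.

Put $\alpha=\Pr[f\ne0]>0$. Since $1/\sigma$ is not a polynomial, infinitely many $\kappa_j$ are nonzero. Choose $n$ such indices for $J$. Space them beyond the interaction range, and so widely that the events $u(y_j)\ne0$ have covariances at most $1/n$. By Chebyshev's inequality, at least $\alpha n/2$ coefficients in (4) are nonzero, with probability $1-O(1/n)$.

Given $\omega$, the redrawn occupations are independent, with parameters in $[p_0,1-p_0]$. The Littlewood–Offord inequality, in the form of Kolmogorov and Rogozin [13], bounds every atom of such a sum with $m$ nonzero coefficients by $c(p_0)m^{-1/2}$. Lemma 3 now gives $\alpha\ge1-O(n^{-1/2})$, and hence $\alpha=1$.

*Proof of (c).* In Lemma 1, $w_\eta$ converges to $Df^A$, which is almost surely nonzero. Hence $\mathrm{Im}\,g^B_\eta(0,0)\to0$ in probability. Exchanging the species gives the same for $g^A_\eta$. For any bounded self-adjoint $X$,

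$$\mathrm{Im}\,(X-i\eta)^{-1}(0,0)=\sup_\varphi\frac{\eta\,|\varphi(0)|^2}{\|X\varphi\|^2+\eta^2\|\varphi\|^2}.$$

The substitution $\varphi\to\Delta^{1/2}\varphi$ shows that these quantities are comparable for $X=K_E$ and $X=H-E$. ∎

*Proof of (b).* The possible zero of $D$ contributes nothing, by (1), and we discard it. Write the open set $\{f':f'^B\not\equiv0\}$ as a countable union of closed balls. These contain all the amplitudes. Each ball $\mathcal B$ meets the hypothesis of Lemma 2 for every amplitude $f$, because $Df^A\ne0$ almost surely.

Fix $\mathcal B$ and $\varepsilon>0$. Let $\mathcal S(\mathcal B)$ be the set of $(k,E)$ having an amplitude in $\mathcal B$. Let $A_j$ consist of the energies occurring in it at which the count in Lemma 2 is at most $\varepsilon\eta^{1-d}$ for all $\eta<1/j$. The bounded sets $A_j$ increase and exhaust these energies.

Cover $A_j$ by $O(1/\eta)$ intervals of radius $\eta$ centred in $A_j$. The part of $\mathcal S(\mathcal B)$ above $A_j$ is then covered by $O(\varepsilon\eta^{-d})$ cubes of side $2\eta$. Its $\mathfrak m_d$-measure is $O(\varepsilon)$, uniformly in $j$. Hausdorff outer measure is continuous along increasing unions. Letting $j\to\infty$ and then $\varepsilon\to0$ gives $\mathfrak m_d(\mathcal S(\mathcal B))=0$. The projection of $\mathcal S$ on the zone consequently has zero volume. ∎

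## IV. Termination and integration in k-space

Apply $N$ steps of the recursion method to $H_k$, starting from the reference state of orbital $L$. Close the continued fraction with the Stieltjes transform of any compactly supported probability measure, such as the Beer–Pettifor terminator used in [2]. The resulting measure $\mu^N_{kL}$ has the exact moments through order $2N$.

Let $n_L(k,E)=\mu_{kL}((-\infty,E])$ be the momentum distribution at Fermi energy $E$, and let $n^N_L$ be its approximation. The classical Chebyshev–Markov–Stieltjes inequality [14] states that

$$|n_L^N(k,E)-n_L(k,E)|\le\lambda_N(k,E):=\min_{\deg Q\le N,\ Q(E)=1}\int Q^2\,d\mu_{kL}.\tag{8}$$

Here $1/\lambda_N$ is the sum of the squares of the first $N+1$ orthonormal recursion polynomials at $E$. For a crystal this bound stays equal to the weight of the peak. Theorem 1 tells us where it closes in the alloy.

**Theorem 2.** *For $E\notin\mathcal E$, the discontinuities of $k\mapsto n_L(k,E)$ lie in the $\mathfrak m_{d-1}$-null set $\mathcal S_E$, and $\lambda_N(k,E)\to0$ outside that set. If $r=1$, then $\sup_E\lambda_N(k,E)\to0$ for almost every $k$, and*

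$$\int dk\,\sup_E|n^N(k,E)-n(k,E)|\to0$$

*whatever terminators are used.*

*Proof.* The measure $\mu_k$ is weakly continuous in $k$, so $n_L$ is continuous wherever $\mu_{kL}(\{E\})=0$.

Choose $w>\sup_k\|H_k\|$. For $|E|\le2w$, insert $Q(s)=[1-(s-E)^2/9w^2]^{\lfloor N/2\rfloor}$ in (8). For $0<\delta<w$ this gives

$$\lambda_N\le\mu_{kL}([E-\delta,E+\delta])+(1-\delta^2/9w^2)^{N-1}.$$

For $|E|>2w$, the choice $Q=(s/E)^N$ gives $\lambda_N\le4^{-N}$. A probability measure without atoms has a uniformly continuous distribution function. Theorem 1 and dominated convergence complete the proof. ∎

We turn to the $k$-mesh. For a Borel function $\phi$ with $|\phi|\le1$, put $F=\phi(H)$ and

$$m_\phi(k)=\int\phi\,d\mu_k=\sum_xe^{ik\cdot x}\ll F(0,x)\gg .$$

The mesh needed to resolve all these functions at once is governed by

$$T(R)=\sup_{|\phi|\le1}\ \sum_{|x|\ge2R}\big\|\ll F(0,x)\gg\big\|_2^2 ,$$

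where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. For a one-band crystal $T(R)=1$ for every $R$, as one sees from $\phi=e^{-isE}$ with $s\to\infty$.

Let $\varrho$ be the image of $\int dk\;\mathrm{tr}\mu_k(dE)\;\mathrm{tr}\mu_k(dE')$ under $(E,E')\mapsto E-E'$, and define

$$\gamma_n=\min_{\deg Q\le n,\ Q(0)=1}\int Q^2\,d\varrho .$$

This number is determined by $n$ recursion steps. The moments involved are trigonometric polynomials in $k$, so a finite mesh gives it exactly.

**Theorem 3.** *For independent occupations, $n\ge1$ and integers $R\ge2nR_1$,*

$$T(R)\le(1+3^d)\sqrt{r\gamma_n}.\tag{9}$$

*With short-range order, $\lim_{R\to\infty}T(R)$ obeys the same bound for every $n$. If $r=1$, then $\gamma_n\to0$ and hence $T(R)\to0$.*

*Proof.* On covariant operators use the scalar product $(X,Y)=\;\ll\mathrm{tr}\,(X^*Y)(0,0)\gg$. The commutator $\mathcal L=[H,\cdot\,]$ is self-adjoint. Also $\mathcal LF=0$ and $(F,F)\le r$.

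Let $v(x)$ be the product de la Vallée Poussin multiplier. It lies between 0 and 1, equals 1 for $|x|\le R$, and vanishes for $|x|\ge2R$. Its Fourier transform has $L^1$ norm at most $3^d$. Let $B$ be the non-random convolution operator with kernel $(1-v(x))\ll F(0,x)\gg$. Its symbol has operator norm at most $1+3^d$.

As in Mazur's bound for conserved quantities [15], any real polynomial with $Q(0)=1$ gives

$$\sum_{|x|\ge2R}\big\|\ll F(0,x)\gg\big\|_2^2\le(B,F)=(Q(\mathcal L)B,F)\le\sqrt r\,\|Q(\mathcal L)B\| .$$

For $\deg Q\le n$, the square of the last norm is a combination of terms $(B,H^aBH^b)$ with $a+b\le2n$. In such a term the entries of $H^b$ involve only atoms within $bR_1$ of the origin. Those of $H^a$ involve only atoms within $aR_1$ of a site $x$ with $|x|>R$. For independent occupations the average therefore factorizes:

$$\|Q(\mathcal L)B\|^2=\int dk\iint Q(E-E')^2\,\mathrm{tr}\big[B(k)^*\mu_k(dE)B(k)\mu_k(dE')\big]\le(1+3^d)^2\int Q^2d\varrho .$$

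This proves (9).

In a mixing state, fix $Q$. The error in the factorization involves finitely many pairs of local functions, at distances exceeding $R$. By the Schwarz inequality it is at most a constant times $(B,B)\le r$ times the supremum of their covariances. It tends to zero uniformly in $\phi$.

Finally, the trial polynomials used for Theorem 2 show that

$$\gamma_n\downarrow\varrho(\{0\})=\int dk\sum_E\big(\mathrm{tr}\,\mu_k(\{E\})\big)^2 .$$

For $r=1$ this vanishes by Theorem 1(b). ∎

Now let $\mathcal I$ denote linear interpolation on the tetrahedra of a regular mesh of spacing $2\pi/M$, whose origin is chosen uniformly at random. The interpolant is a convex combination of values at distance at most $2\pi/M$. Jensen's inequality and Parseval's identity bound its mean square error by

$$\overline{\int dk\,\|\mathcal Im_\phi-m_\phi\|_2^2}\le\sup_{|k'|\le2\pi/M}\sum_x|e^{ik'\cdot x}-1|^2\,\big\|\ll F(0,x)\gg\big\|_2^2\le r\Big(\frac{4\pi dR}{M}\Big)^2+4T(R).\tag{10}$$

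For a one-band alloy, a single mesh size thus achieves a prescribed accuracy for every bounded function of energy, however fine its structure.

## V. An exceptional energy

The set $\mathcal E$ cannot be dispensed with. Take $r=1$ and $\Delta^A\ne\Delta^B$. The potential functions $(E-C^A)/\Delta^A$ and $(E-C^B)/\Delta^B$ cross at one energy $E_*$. There $f=1$ is an amplitude on the whole set

$$\sum_aS_ae^{ik\cdot a}=P^A(E_*).$$

At each such $k$ the spectral density has a delta peak of weight at least

$$\ll\Delta_0^{-1/2}\gg^2\big/\ll\Delta_0^{-1}\gg .$$

For instance, if $C^A=C^B=0$ and $S_0=0$, then $E_*=0$ and the left side of the equation changes sign. The alloy has a sharp Fermi surface at every concentration.

Unscattered states of this kind are known for correlated diagonal and off-diagonal disorder [16]. The TB-LMTO form builds in such a correlation, so the assertion in [2] that lifetimes are always finite needs this qualification. Theorem 1 shows that, for one orbital, it is the only way to obtain a sharp Fermi surface.

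## VI. Remarks and conclusion

We have proved that a binary TB-LMTO alloy satisfying (H1) and (H2) has no continuous sharp band, and no sharp Fermi surface outside finitely many energies. There is no restriction on the number of orbitals, the concentration, the scattering strength or the degree of short-range order. For one orbital we have also obtained a lattice counterpart of the disappearance of the eigenvalue conjectured in [7], for almost every $k$ and at every coupling. The bounds (8)–(10) turn these facts into convergence statements for the reciprocal space recursion.

Several things are not proved. We obtain no rate of convergence and no absolute continuity of $\mu_k$, and we do not exclude peaks on sets smaller than a surface. For $r>1$ we do not exclude peaks at a set of $k$ of positive volume whose energy sections are all negligible. The bounds (8)–(10) hold for every $r$, but their uniform convergence to zero is established only for $r=1$. The second-order term $\mathbf{hoh}$ of [2] is not included.

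## Appendix A: The virial theorem for the cardinality

We use the regularization customary in positive commutator arguments [17]. Let $\mathcal P_y$ be the conditional average over $n_y$, which is an orthogonal projection on $\Phi$. The form

$$\mathfrak q(f,f')=\sum_y\langle f,(1-\mathcal P_y)f'\rangle$$

is closed on its maximal domain, which contains all functions of finitely many sites. It defines an operator $\mathcal N\ge0$. For independent occupations, $\mathcal N$ counts the length of the cardinality sequence.

Translations preserve $\mathfrak q$, constant matrices commute with every $\mathcal P_y$, and $n_0$ commutes with $\mathcal P_y$ for $y\ne0$. Hence $K=K_{kE}$ preserves the form domain, and

$$\mathfrak q(v,Kv)-\mathfrak q(Kv,v)=\langle v,D[\mathcal P_0,n_0]v\rangle .\tag{A1}$$

Let $Kf=0$ and $f_\varepsilon=(1+\varepsilon\mathcal N)^{-1}f$. Then

$$0=\langle f,Kf_\varepsilon\rangle=\langle f_\varepsilon,Kf_\varepsilon\rangle+\varepsilon\,\mathfrak q(f_\varepsilon,Kf_\varepsilon).$$

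Thus $\mathfrak q(f_\varepsilon,Kf_\varepsilon)$ is real, and (A1) vanishes for $v=f_\varepsilon$. The operator on its right side is bounded, so we may let $\varepsilon\to0$. It follows that

$$\langle f,D\mathcal P_0n_0f\rangle=\;\ll p^2(f^A)^*Df^A+p(1-p)(f^B)^*Df^A\gg$$

is real. The first term is real by itself, and (2) follows.

## Appendix B: The rank inequality

We prove Lemma 3. Take a cube of side $\ell$. Call a site $x$ of it *free* if equation (3) for $U(x)$ involves a site outside the cube. The values of $U$ at the free sites form a vector $\xi\in\mathbb C^N$, with $N=O(\ell^{d-1})$.

Call $x$ *admissible* if the cube contains $I_x$ and all the sites entering $Z(x)$, and no site of $I_x$ is free. For such $x$, iterating (3) gives

$$Z(x)=\mathcal Z_x(\omega)\,\xi,\qquad\tilde Z(x)=\mathcal Z_x(\omega')\,\xi,$$

where $\omega'$ is the configuration redrawn at $x+y_j$, $j\in J$. The linear map $\mathcal Z_x$ depends only on the $n_y$ with $y+e\preceq x$. The vector $\xi$ may depend on all of $\omega$. We shall replace it by a decreasing chain of varieties which is inexpensive to guess.

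**The true chain.** Start from $V=\mathbb C^N$ and visit the admissible sites in order. Suppose that some minor of $\mathcal Z_x(\omega)\zeta$ vanishes at $\zeta=\xi$ but not identically on $V$. Intersect $V$ with the zero set of this minor, and replace $V$ by an irreducible component containing $\xi$. Repeat until no such minor is left, and call the result $V_x$.

Each cut lowers the dimension, so the *list* of pairs (site, minor) at which cuts occur has length at most $N$. There are $\exp O(N\log\ell)$ possible lists.

Put $\rho_x(\omega'')=\max_{\zeta\in V_x}\mathrm{rank}\,\mathcal Z_x(\omega'')\zeta$. By construction,

$$\rho_x(\omega)=\mathrm{rank}\,Z(x),\qquad\rho_x(\omega')\ge\mathrm{rank}\,\tilde Z(x).\tag{B1}$$

Call an admissible $x$ *quiet* if $I_x$ contains no listed site. All but $O(\ell^{d-1})$ sites are quiet. With $\mathbb E'$ denoting the average over the redrawing, define

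$$Y=\sum_{x\ \mathrm{quiet}}\big[\rho_x(\omega)-\mathbb E'\rho_x(\omega')\big].$$

**A guessed chain.** Fix a list in advance and perform its cuts without knowing $\xi$. A minor has degree at most $r$. If it does not vanish identically on the irreducible variety $V$, Bézout's inequality [18] states that the components $V'$ of the intersection satisfy $\sum\deg V'\le r\deg V$.

Choose $V'$ with probability $\deg V'/(r\deg V)$, using an auxiliary random number independent of everything else. With the remaining probability, or if the minor vanishes on $V$, leave $V$ unchanged. The degrees telescope. If the fixed list is the true one, we therefore reproduce the true chain with probability at least $r^{-N}$.

Now fix the auxiliary numbers as well. For quiet $x$, the guessed $V_x$ depends only on those $n_y$ for which $y+e$ precedes the whole segment $I_x$.

Divide the quiet sites into a bounded number of classes, so that within each class the segments are farther apart than the interaction range. For one class, condition on all occupations outside the blocks $\{x+y_j:j\in J\}$. The blocks are then independent, each with the law used for redrawing. Reveal them in order. The terms of $Y$ belonging to this class are martingale differences bounded by $r$. Azuma's inequality gives, for each $\varepsilon>0$,

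$$\Pr[Y<-\varepsilon\ell^d]\le c_1e^{-c_2\ell^d}$$

for the guessed chain, with positive constants independent of $\ell$ and of the list.

**Comparison.** Summing over lists, we obtain for the true chain

$$\Pr[Y<-\varepsilon\ell^d]\le r^N\,e^{O(N\log\ell)}\,c_1e^{-c_2\ell^d}\longrightarrow0 .$$

Since $|Y|\le r\ell^d$, this gives $\liminf\ell^{-d}\ll Y\gg\;\ge0$. By (B1), the sum of $\mathrm{rank}\,Z(x)-\mathbb E'\,\mathrm{rank}\,\tilde Z(x)$ over the cube is at least $Y-O(\ell^{d-1})$. The Bloch phases only multiply columns by nonzero numbers, so all the terms of this sum have the same average. That average is therefore nonnegative, which proves Lemma 3. ∎
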